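\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\Ord}[1]{\mathrm{Ord}_{\ge #1}}

\title{Counting triangle-free regular graphs up to degree $c\sqrt n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic probability that a uniform random $d$-regular graph on $n$ vertices has no triangle, for all $3\le d\le c\sqrt n$, where $c>0$ is an absolute constant. This probability was known for $d=o(n^{1/5})$, and DeCamillis and Gao record the range up to $n^{1/2-\varepsilon}$ as open. For $d=o(\sqrt n)$ its logarithm is, up to $o(1)$, a sum of six explicit terms. Our range is best possible apart from the value of $c$. The proof uses inclusion--exclusion over patchworks of triangles. Regularity allows us to centre the triangles first, after which only seven patchworks contribute.
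\end{abstract}

\section{Introduction}

The probability that a random graph avoids a given subgraph has been studied since the work of Erd\H{o}s and R\'enyi~\cite{ER}. The first case is the triangle. We write $T(G)$ for the number of triangles of a graph $G$. When $\EE T$ is bounded, $\PP(T=0)$ is given by a Poisson law. When $\EE T$ grows like a power of $n$, overlapping triangles change this probability by large factors, and all of them must be found.

For $G(n,m)$ much is known. Wormald~\cite{W96} obtained the asymptotics of $\PP(T=0)$ for $m=o(n^{4/3})$. Stark and Wormald~\cite{SW} covered the whole \emph{sparse regime} $m\le n^{3/2-\varepsilon}$, expressing $\log\PP(T=0)$ as a series. Mousset, Noever, Panagiotou and Samotij~\cite{MNPS} gave a general cumulant expansion for binomial models. For $m$ of order $n^{3/2}$, Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPS} estimated the logarithm with error $o(n^{3/2})$ when the constant is small; see also Kwan and Pham~\cite{KP}. Above $n^{3/2}\sqrt{\log n}$ typical triangle-free graphs are close to bipartite, and precise counts are again available in~\cite{OPT,JPP}.

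Less is known for the uniform random $d$-regular graph. Bollob\'as~\cite{Bol} and Wormald~\cite{W81} proved that
\begin{equation}\label{eq:poisson}
\PP(T=0)\sim\exp\bigl(-(d-1)^3/6\bigr)
\end{equation}
for fixed $d$. McKay, Wormald and Wysocka~\cite{MWW} extended this to $d=o(n^{1/5})$. Poisson and normal approximations for $T$ hold for larger degrees, by results of Johnson~\cite{Joh}, Gao~\cite{Gao}, and Sah and Sawhney~\cite{SS}, but they do not determine probabilities as small as $\PP(T=0)$.

Very recently, DeCamillis and Gao~\cite{DG} counted triangle-free regular graphs of even order for $d\ge(1+\varepsilon)\frac{\sqrt3}{2}\sqrt{n\log n}$, where almost all of them are bipartite. They point out that the estimation of $\PP(T=0)$ in the sparse regime $d\le n^{1/2-\varepsilon}$ is open for $d=\Omega(n^{1/5})$, and that they know of no nontrivial lower bound there. Results for $G(n,m)$ do not help much, since conditioning on regularity costs a factor $\exp(\Theta(n\log d))$.

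\medskip
Our aim is to solve this problem, and to continue into the critical regime $d=\Theta(\sqrt n)$.

We start from two ideas of Collet, de Panafieu, Gardy, Gittenberger and Ravelomanana~\cite{CPGGR}. The first is inclusion--exclusion over \emph{patchworks}, which are sets of possibly overlapping copies of a subgraph. The second is to cut edges into half-edges, so that the weight of a distinguished subgraph becomes a product over its vertices and one global factor. They apply these ideas at the threshold, where only disjoint copies matter. In our range there are up to $n^{3/2}$ expected triangles, and patchworks of every size matter. We deal with this by an exact identity, valid for regular graphs, which replaces each triangle by a centred one.

Several other ingredients have precedents. The switching is the classical one, as in~\cite{MW,MWW}. Expansions obtained from recursions appear in~\cite{SW,MNPS}, and ours resembles the Kirkwood--Salsburg equations~\cite{Rue}. Centred subgraph counts are due to Janson~\cite{Jan} and were used for regular graphs in~\cite{SS}. Our identity rests on Goodman's count of triples~\cite{Goo}, and the reweighting is in the spirit of the loop calculus of Chertkov and Chernyak~\cite{CC}. Bounds on cumulants in terms of connecting links follow F\'eray~\cite{Fer}.

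\subsubsection*{Overview of results}

Our main result is Theorem~\ref{th:main}. For $d=o(\sqrt n)$ it states that
\[
\PP(T=0)=\exp\left(-\frac{(d-1)^3}{6}-\frac{d^4}{4n}+\frac{d^3}{n}
+\frac{d^6}{24n^2}-\frac{11d^5}{12n^2}+\frac{d^7}{4n^3}+O\Bigl(\frac{d^2}{n}\Bigr)\right).
\]
For $d\le c\sqrt n$ the last term is a fixed polynomial in $d^2/n$, up to an error $O(d/n)$. Corollary~\ref{cor:count} gives the number of triangle-free regular graphs.

Section~\ref{sec:models} contains the definitions. In Section~\ref{sec:weights} we prove that $\log\PP(T=0)$ has an expansion in powers of $d^2/n$, with a uniform remainder (Proposition~\ref{prop:expansion}). Its coefficients are polynomials in $1/d$, so they can be identified by keeping $d$ fixed and letting $n$ grow. Section~\ref{sec:gf} sets up the half-edge calculus for this purpose. Section~\ref{sec:patchworks} introduces centred patchworks and evaluates those that contribute (Proposition~\ref{prop:F}). The two parts are combined in Section~\ref{sec:main}. General tools are collected in the appendix.

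\section{Models and definitions}\label{sec:models}

\paragraph{Regular graphs.}
Throughout, $d\ge3$, $dn$ is even and $n$ is large. The symbols $\PP$ and $\EE$ refer to a uniform simple $d$-regular graph $G$ on $\{1,\dots,n\}$. We set
\[
N=dn,\qquad p=\frac dn,\qquad q=1-p,\qquad \kappa=\frac{d^2}{n},\qquad \delta=\frac1d,
\]
so that $p=\kappa\delta$ and $1/n=\kappa\delta^2$. A graph $H$ has $v(H)$ vertices and $e(H)$ edges. The indicator that $ab$ is an edge of $G$ is $A_{ab}$, and $A_H=\prod_{e\in H}A_e$. We write $(x)_k$ for the falling factorial.

\paragraph{Weighted graphs.}
Let $Z(u)=\EE u^{T(G)}$, so that $Z(0)=\PP(T=0)$. For $0<u\le1$, let $\PP_u$ be the law on $d$-regular graphs proportional to $u^{T(G)}$, and put $s=1-u$. Define $\tau(H)$ by
\[
\PP_u(H\subset G)=p^{e(H)}u^{T(H)}\tau(H).
\]
It depends only on the isomorphism type of $H$ without its isolated vertices. We set $\tau(H)=0$ if this graph has more than $n$ vertices.

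\paragraph{Patchworks.}
A \emph{patchwork} $S$ is a nonempty set of triangles of the complete graph that can be ordered so that each triangle after the first shares an edge with an earlier one. These are the edge-connected patchworks in the sense of~\cite{CPGGR}. The union of the triangles is the graph of $S$, with $v(S)$ vertices and $e(S)$ edges. The \emph{multiplicity} $m_e$ of an edge is the number of triangles of $S$ containing it. An edge of multiplicity one is \emph{free}, and $\sigma(S)$ is the number of free edges. We put
\[
w(S)=2v(S)-e(S),\qquad \ell(S)=2-w(S)+\sigma(S)/2,
\]
and call $\ell(S)$ the \emph{level} of $S$.

\paragraph{Formal series and orders.}
We use formal power series in $1/n$, and in a further variable $\gamma$, whose coefficients are Laurent polynomials in $d$ over $\QQ$. The \emph{order} of the monomial $\gamma^kd^an^{-j}$ is the integer $2j-a$. Thus $n$, $d$, $\kappa$ and $p$ have orders $-2$, $-1$, $0$ and $1$. The monomials of negative order are those that are unbounded when $d\asymp\sqrt n$. We write $\Ord{k}$ for a series all of whose monomials have order at least $k$.

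\section{Subgraphs in weighted regular graphs}\label{sec:weights}

In this section we derive a linear recursion for the numbers $\tau(H)$ and solve it in powers of $\kappa$.

\subsection{An upper bound}

\begin{lemma}[Upper bound, weights]\label{lem:upper}
If $\kappa\le1/16$ and $e(H)\le N/8$, then $\tau(H)\le2^{e(H)}$.
\end{lemma}

\begin{proof}
Let $ab\in H$ and $F=H-ab$. Given $G\supset H$, choose an oriented edge $(c,c')$ of $G$ outside $H$, with $c$ at distance at least $3$ from $a$, and $c'$ at distance at least $3$ from $b$. There are at least $N-2d(d^2+1)-2e(H)\ge N/2$ choices.

Replace $ab,cc'$ by $ac,bc'$. The new graph is simple and regular, and it contains $F$. No triangle is created, and at least $T(H)-T(F)$ are destroyed. Each graph arises in at most $d^2$ ways. Hence
\[
\tfrac N2\,\PP_u(H\subset G)\le d^2u^{T(H)-T(F)}\,\PP_u(F\subset G),
\]
that is, $\tau(H)\le2\tau(F)$.
\end{proof}

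\subsection{An exact recursion}

For each isomorphism type $H$ with at least one edge and no isolated vertex, fix an edge $ab$. Put $F=H-ab$ and $\beta(H)=(1-\delta\deg_Fa)(1-\delta\deg_Fb)$.

\begin{lemma}[Recursion, exact, weights]\label{lem:rec}
There are polynomials $c_i(H,H')\in\QQ[u,\delta]$, for $i\ge1$, which do not depend on $n$ or $d$ and have the following properties.
\begin{itemize}
\item[i)] Whenever $n\ge v(H)+2$,
\begin{equation}\label{eq:rec}
\tau(H)=\beta(H)\tau(F)+\sum_{i\ge1}\kappa^i\sum_{H'}c_i(H,H')\,\tau(H'),
\end{equation}
where $H'$ ranges over isomorphism types.
\item[ii)] If $c_i(H,H')\ne0$, then $e(H')\le e(H)+3i$. If also $\tau(H')\ne0$, then $e(H')\le e(H)+4d$.
\item[iii)] For each $B\ge1$ there is $C(B)\ge1$ such that, for $0\le u\le1$ and complex $\delta$ with $|\delta|\le1$ and $|\delta|e(H)\le B$,
\[
\sum_{i\ge1}\ \sum_{H':\,|\delta|e(H')\le B}|c_i(H,H')|\le C(B).
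\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $v=v(H)$, and fix two vertices $c,c'$ outside $H$.

\paragraph{Pendant edges.}
Let $J$ be a graph on a vertex set $V$, with isolated vertices allowed, and let $x\in V$ and $y\notin V$. Multiply $\sum_zA_{xz}=d$ by $A_J$ and take expectations. By symmetry of the vertices outside $V$,
\begin{equation}\label{eq:pendant}
\tau(J+xy)=(1-\delta\deg_Jx)\tau(J)+\kappa\delta^2\Bigl(|V|\,\tau(J+xy)-\sum_zu^{T(J+xz)-T(J)}\tau(J+xz)\Bigr),
\end{equation}
where $z$ ranges over the vertices of $V\setminus\{x\}$ not adjacent to $x$ in $J$. One application relates $\tau(H+cc')$ to $\tau(H)$. Two applications relate $\tau(F+ac+bc')$ to $\beta(H)\tau(F)$. The other summands that arise have the form required in~\eqref{eq:rec}, with $i=1$ and $e(H')\le e(H)+1$. Their coefficients have total modulus $O(|\delta|^2v(1+|\delta|v))$.

\paragraph{Switching.}
For $x,y\in\{a,b,c,c'\}$ put
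\[
\phi_{xy}=(1-A_{xy})\prod_{z\notin\{a,b,c,c'\}}(1-sA_{xz}A_{yz}).
\]
Let $G_0$ be a graph containing none of $ab,cc',ac,bc'$. Then $G_0+ab+cc'$ is $d$-regular exactly when $G_0+ac+bc'$ is. For each of these four pairs, adding it to $G_0$ multiplies the weight $u^{T}$ by the product over $z$ above. Two disjoint edges lie in no common triangle. Therefore
\begin{equation}\label{eq:switch}
\EE_u\bigl[A_{H+cc'}\,\phi_{ac}\phi_{bc'}\bigr]=\EE_u\bigl[A_{F+ac+bc'}\,\phi_{ab}\phi_{cc'}\bigr].
\end{equation}
On the right, exactly $T(H)-T(F)$ factors of $\phi_{ab}$ have $az,bz\in F$, and each equals $u$. Expand all the other factors on both sides, and divide by $p^{e(H)+1}u^{T(H)}$.

Choosing the summand $1$ everywhere gives $\tau(H+cc')$ on the left and $\tau(F+ac+bc')$ on the right. Any other choice forces $j\ge1$ further edges, producing a graph $H'$. It contributes $\pm p^j\tau(H')$ times nonnegative powers of $s$ and $u$. Distinct factors involve disjoint pairs of vertices.

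\paragraph{Coefficients.}
On each side, at most $2v+2$ factors involve only vertices of $V(H)\cup\{c,c'\}$. Choosing the second summand of one of them gives $p$ or $p^2$. Each other vertex that is used gives $p^2$, $p^2$ or $p^4$, according to which of its two factors are chosen. For $k$ such vertices,
\[
\binom{n-v-2}{k}p^{2k}=\frac{\kappa^k}{k!}\prod_{l<k}\bigl(1-(v+2+l)\kappa\delta^2\bigr).
\]
So all coefficients are polynomials in $u,\delta,\kappa$ divisible by $\kappa$, which gives i).

A summand carrying $\kappa^i$ has at most $2i$ further edges. Every edge of $H'$ outside $H$ meets $\{a,b,c,c'\}$. This gives ii).

In iii) we have $v|\delta|\le2B$ and $k|\delta|\le B$. The contribution of each side of~\eqref{eq:switch} is at most
\[
(1+|\delta|)^{2v+2}\sum_{k\le B/|\delta|}\frac{3^k}{k!}\bigl(1+(v+2+k)|\delta|^2\bigr)^k,
\]
which is bounded in terms of $B$.
\end{proof}

\subsection{Expansion of the total weight}

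\begin{proposition}[Total weight, uniform expansion]\label{prop:expansion}
There are polynomials $L_j\in\QQ[u,\delta]$ and an absolute constant $D$ such that the following hold for $0\le u\le1$ and $\kappa\le1/16$.
\begin{itemize}
\item[i)] $L_0=-(1-u)(1-\delta)^3/6$, and $|L_j(u,\delta)|\le D^{j+1}$ for complex $\delta$ with $|\delta|\le1/(j+1)$.
\item[ii)] The difference
\[
\log Z(u)-d^3\sum_{j<J}L_j(u,1/d)\kappa^j
\]
is $O(d^3(D\kappa)^J)$, uniformly for $J<d$. For fixed $J$ it is $O(d^3\kappa^J)$, uniformly in $d$.
\item[iii)] For fixed $d$, each derivative of $\log Z$ at $u=1$ has an asymptotic expansion in $1/n$, given by the same derivative of $\mL(u):=d^3\sum_{j\ge0}L_j(u,1/d)\kappa^j$.
\end{itemize}
\end{proposition}

\begin{proof}
Define polynomials $\tau_j(H)\in\QQ[u,\delta]$ by induction on $j$ and then on $e(H)$. For the empty graph, $\tau_0=1$ and $\tau_j=0$ for $j\ge1$. Otherwise
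\[
\tau_j(H)=\beta(H)\tau_j(F)+\sum_{i=1}^j\sum_{H'}c_i(H,H')\tau_{j-i}(H').
\]
Put $r_j(H)=\tau(H)-\sum_{0\le i<j}\tau_i(H)\kappa^i$, so that $r_j=\tau$ for $j\le0$. By~\eqref{eq:rec},
\[
r_j(H)=\beta(H)r_j(F)+\sum_{i\ge1}\kappa^i\sum_{H'}c_i(H,H')\,r_{j-i}(H').
\]

\paragraph{Bounds.}
Fix $B\ge1$, and set $R=2(1+B)^2$ and $K=2C(B+4)R^3$. We claim that if $j\ge0$, $|\delta|\le1$ and $|\delta|(e(H)+3j)\le B$, then
\begin{equation}\label{eq:bounds}
|\tau_j(H)|\le R^{e(H)}K^j,\qquad |r_j(H)|\le R^{e(H)}(K\kappa)^j.
\end{equation}
The first bound is for complex $\delta$. The second is for $\delta=1/d$ and $n$ large in terms of $B$.

We use the same induction. Since $|\beta(H)|\le R/2$, the summand with $F$ takes at most half of each bound. For the first bound, Lemma~\ref{lem:rec} shows that the rest is at most
\[
C(B+4)\max_{i\ge1}R^{e(H)+3i}K^{j-i}=\tfrac12R^{e(H)}K^j.
\]
The second bound for $j=0$ is Lemma~\ref{lem:upper}. For $j\ge1$, the summands with $i<j$ are treated as before. For $i\ge j$, only graphs with $e(H')\le(B+4)d$ contribute, and Lemma~\ref{lem:upper} gives
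\[
\kappa^i\tau(H')\le2^{e(H)}(8\kappa)^j\le R^{e(H)+3}K^{j-1}\kappa^j.
\]
This proves~\eqref{eq:bounds}.

\paragraph{Integration.}
We have $Z(1)=1$ and
\[
\frac{Z'(u)}{Z(u)}=\frac{\EE_uT}{u}=\frac{d^3}{6}(1-\kappa\delta^2)(1-2\kappa\delta^2)\,\tau(K_3).
\]
The right side is at most $4d^3/3$, so $Z(0)\ge e^{-4d^3/3}$ and we may integrate down to $u=0$. Define the $L_j$ by substituting $\sum_j\tau_j(K_3)\kappa^j$ for $\tau(K_3)$ and integrating. Here $\tau_0(K_3)=(1-\delta)^3$. Now~\eqref{eq:bounds} with $B=3$ gives i) and the first part of ii). Taking $B=3(J+1)$ gives the second part.

\paragraph{Derivatives.}
Fix $d$. A union of triangles has at least as many edges as vertices, so each moment of $T$ is bounded, by Lemma~\ref{lem:upper}. As $Z$ is bounded below, each derivative of $\log Z$ is bounded on $[0,1]$. Thus the difference in ii) is $O(n^{-J})$ and has bounded $(k+1)$-th derivative. Finite differences with step $n^{-J/(k+1)}$ show that its $k$-th derivative at $1$ is $O(n^{-J/(k+1)})$. Since $J$ is arbitrary, iii) follows.
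\end{proof}

\section{Generating functions for regular graphs}\label{sec:gf}

It remains to find the coefficients of small order in $\mL(0)$. By Proposition~\ref{prop:expansion}~iii), we may work with the unweighted model and with fixed $d$.

\subsection{Half-edges}

Define a linear functional $\mU$ on polynomials in $Y_0,Y_1,\dots,Y_n$ by
\[
\mU\bigl(Y_0^{k_0}Y_1^{k_1}\cdots Y_n^{k_n}\bigr)=\prod_{i=1}^{k_0}\frac{N}{N-2i+1}\ \prod_{a=1}^n\frac{(d)_{k_a}}{d^{k_a}}.
\]
We treat $\mU$ as an expectation under which the $Y_i$ are independent, although it is not positive. For $1\le a,b\le n$ put
\[
\Lambda_{ab}=Y_0Y_aY_b,\qquad \xi_{ab}=\Lambda_{ab}-1.
\]
Give power series in the $\Lambda_{ab}$ the algebra norm $\|\sum c_MM\|=\sum|c_M|3^{\deg M}$. If $M$ is a monomial of degree $k>N/2$, then $\mU(M)=0$. If $k\le N/2$, then $(N-1)(N-3)\cdots(N-2k+1)\ge(N/3)^k$. So $\mU$ extends to series of finite norm, and $|\mU(W)|\le\|W\|$.

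Let $\EE_\xi$ be the formal expectation for a simple graph in which each edge $e$ is present independently with probability $p(1+\xi_e)/(1+p\xi_e)$. Set
\[
V_0=\sum_{a<b}\bigl(\log(1+p\xi_{ab})-p\xi_{ab}\bigr)-\frac p2\sum_a\xi_{aa}.
\]

\begin{lemma}[Half-edges, exact]\label{lem:half}
If $p<1/4$, then every function $f$ of simple graphs on $\{1,\dots,n\}$ satisfies
\[
\EE f=\frac{\mU\bigl(e^{V_0}\,\EE_\xi f\bigr)}{\mU\bigl(e^{V_0}\bigr)}.
\]
\end{lemma}

\begin{proof}
Attach $d$ half-edges to each vertex and pair all half-edges uniformly at random. Let $\mu_{ab}$ be the number of resulting edges between $a$ and $b$, for $a\le b$. Put $\lambda_{ab}=p\Lambda_{ab}$ for $a<b$, and $\lambda_{aa}=p\Lambda_{aa}/2$.

Any $k$ prescribed disjoint pairs of half-edges occur with probability $\prod_{i\le k}(N-2i+1)^{-1}$. Choosing the half-edges at each vertex shows that the factorial moment $\prod(\mu_{ab})_{k_{ab}}$ has expectation $\mU(\prod\lambda_{ab}^{k_{ab}})$. By inclusion--exclusion, a given simple graph $G$ is obtained with probability
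\[
\mU\Bigl(e^{-\sum_{a\le b}\lambda_{ab}}\prod_{e\in G}\lambda_e\Bigr).
\]
This is zero unless $G$ is $d$-regular, and it takes the same value for all such $G$.

Multiply by $q^{-e(G)}f(G)$ and sum over all simple graphs. The factor $q^{-e(G)}$ is constant on regular graphs, and $1+\lambda_e/q=(1+p\xi_e)/q$. So $\EE f$ equals $\mU(e^{V_0}\EE_\xi f)$ times a constant independent of $f$.
\end{proof}

\subsection{Terms and their cumulants}

Put $\eta_i=Y_i-1$. For $a\ge1$, the moment generating function of $Y_a$ is $(1+z/d)^d$. Hence
\begin{equation}\label{eq:cuma}
\cum_1(\eta_a)=0,\qquad \cum_b(\eta_a)=(-1)^{b-1}(b-1)!\,d^{1-b}\quad(b\ge2).
\end{equation}
The moment generating function $M$ of $Y_0$ satisfies $(N-1)M'-2zM''=NM$. Writing $M'/M=\sum y_jz^j$, we get $y_0=N/(N-1)$ and $(N-1-2j)y_j=2\sum_{i+l=j-1}y_iy_l$. Hence, as power series in $1/N$,
\begin{equation}\label{eq:cum0}
\cum_1(\eta_0)=O(N^{-1}),\qquad \cum_2(\eta_0)=\frac2N+O(N^{-2}),\qquad \cum_b(\eta_0)=O(N^{1-b}).
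\end{equation}

A \emph{term} is an expression
\[
Q=c\,\eta_0^{k_0}\;n^{-r}\sum_{a_1,\dots,a_r\ \text{distinct}}\eta_{a_1}^{k_1}\cdots\eta_{a_r}^{k_r},
\]
where $k_1,\dots,k_r\ge1$ and $c$ is a rational multiple of a monomial $\gamma^kd^an^{-j}$ with $j\ge0$. Its \emph{level} is
\[
\ell(Q)=2+(2j-a)+\tfrac12(k_0+\dots+k_r).
\]
It is \emph{constant} if $r=k_0=0$. A constant term contributes to no cumulant except the first.

\begin{lemma}[Cumulants of terms]\label{lem:cum}
The joint cumulant of $m$ terms $Q_1,\dots,Q_m$, with coefficients $c_1,\dots,c_m$, is $c_1\cdots c_m\,n^{1-m}$ times a power series in $1/n$ and $1/d$. All its monomials have order at least $-2+\sum_i\ell(Q_i)$.
\end{lemma}

\begin{proof}
Apply the product formula of Section~\ref{app:cum}. We sum over the indices, and over partitions of the factors $\eta$ into blocks. Each block consists of copies of one variable, and the blocks connect the $m$ terms.

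Count one \emph{link} for each index equal to an index of an earlier term, and $b-1$ links for each block of $b$ copies of $\eta_0$. Connectivity requires at least $m-1$ links. Each repeated index costs a factor $1/n$, of order $2$.

By~\eqref{eq:cuma}, a nonzero block of $b$ copies of $\eta_a$ has $b\ge2$ and order $b-1\ge b/2$. By~\eqref{eq:cum0}, a block of $b$ copies of $\eta_0$ is divisible by $n^{1-b}$ and has order at least $3\max(1,b-1)\ge b/2+2(b-1)$. So each factor $\eta$ accounts for order at least $1/2$, and each link for a further $2$ and a factor $1/n$. Adding up gives both claims.
\end{proof}

\begin{rem}\label{rem:equality}
The bound on the order can be attained only when every block has size two and there are exactly $m-1$ links.
\end{rem}

\section{Centred patchworks}\label{sec:patchworks}

\subsection{Centred inclusion--exclusion}

Ordinary inclusion--exclusion expands $\prod(1-A_{ab}A_{bc}A_{ac})$ over all triples. We use instead
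\[
x_e=A_e-p,\qquad \Pi(\gamma)=\prod_{a<b<c}\bigl(1+\gamma\,x_{ab}x_{bc}x_{ac}\bigr).
\]
Put $f_i=1+\gamma q^i(-p)^{3-i}$ for $0\le i\le3$, and
\[
t_2=\frac{nd(d-1)}2,\qquad t_1=\frac{nd(n-2d)}2,\qquad t_0=\binom n3-t_1-t_2.
\]

\begin{lemma}[Centring, exact]\label{lem:centre}
For $\gamma$ near $0$, every $d$-regular graph satisfies
\[
\Pi(\gamma)=f_0^{t_0}f_1^{t_1}f_2^{t_2}\;u(\gamma)^{T},\qquad\text{where}\quad u(\gamma)=\frac{f_3f_1^3}{f_2^3f_0}.
\]
\end{lemma}

\begin{proof}
A triple spanning $i$ edges contributes $f_i$. Counting paths with two edges, then edges in triples, then all triples, shows that the numbers of triples spanning $2$, $1$ and $0$ edges are $t_2-3T$, $t_1+3T$ and $t_0-T$.
\end{proof}

Under $\EE_\xi$ the edges are independent, and
\begin{equation}\label{eq:moments}
\EE_\xi x_e=\frac{pq\,\xi_e}{1+p\xi_e},\qquad
\EE_\xi x_e^2=pq+(1-2p)\EE_\xi x_e,\qquad
\EE_\xi x_e^m=p(1+\xi_e)+O(p^2)\quad(m\ge2).
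\end{equation}
These are power series in $p$ whose coefficients are polynomials in $\xi_e$. Give a patchwork the weight
\[
\omega(S)=\gamma^{|S|}\prod_e\EE_\xi x_e^{m_e}.
\]
Every set of triangles splits uniquely into pairwise edge-disjoint patchworks. By the cluster expansion of Section~\ref{app:cluster},
\begin{equation}\label{eq:V}
V_\gamma:=\log\EE_\xi\Pi(\gamma)=\sum_S\omega(S)+\sum_{m\ge2}\ \sum_{S_1,\dots,S_m}\varphi(S_1,\dots,S_m)\prod_i\omega(S_i).
\end{equation}
Here $\varphi$ vanishes unless $S_1,\dots,S_m$ are connected through shared edges.

A patchwork has at least as many edges as vertices. Hence, on grouping by isomorphism type and expanding in $p$ and the $\eta_i$, both $V_0$ and $V_\gamma$ become sums of terms. Define
\begin{equation}\label{eq:Fdef}
\mF(\gamma)=\sum_{m\ge1}\frac1{m!}\bigl(\cum_m(V_0+V_\gamma)-\cum_m(V_0)\bigr).
\end{equation}
By Lemma~\ref{lem:cum} this is a well-defined formal series. Lemma~\ref{lem:half} and Lemma~\ref{lem:termwise} in the appendix show that, for fixed $d$, it is the asymptotic expansion of $\log\EE\Pi(\gamma)$, separately for each Taylor coefficient in $\gamma$.

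\subsection{Patchworks of small level}

A \emph{tetrahedron} consists of the four triangles of $K_4$. The graph $K_5$ minus an edge has seven triangles. The one avoiding both ends of the missing edge is the \emph{equator}, and the other six form a \emph{bipyramid}.

\begin{lemma}[Classification]\label{lem:class}
Every patchwork has nonnegative level, and there are finitely many isomorphism types of each level. The patchworks of level at most $1$ are the following.
\begin{itemize}
\item Level $0$: the tetrahedron.
\item Level $1/2$: one triangle.
\item Level $1$: two triangles sharing an edge; a tetrahedron with one more triangle, on one of its edges and a new vertex; the bipyramid, with or without its equator; two tetrahedra with exactly two common vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Add the triangles in order. Each triangle after the first either brings one vertex and two edges, leaving $w$ unchanged, or brings no vertex and lowers $w$ by its number of new edges. Hence $w\le3$. Counting incidences gives
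\begin{equation}\label{eq:incid}
3|S|\ge2e-\sigma.
\end{equation}
If $w=3$, the graph is a $2$-tree and $S$ consists of all its triangles, so $e=2|S|+1$. Then~\eqref{eq:incid} gives $\ell\ge|S|/2$, with equality for one or two triangles. If $w\le2$, then $\ell\ge0$, and $\ell\le1$ means that either $w=2$ and $\sigma\le2$, or $w=1$ and $\sigma=0$.

\paragraph{Reductions.}
A vertex of degree $2$ lies in one triangle and on two free edges. If $|S|\ge2$, deleting this triangle leaves a patchwork with the same $w$, and only its third edge can become free.

A vertex of degree $3$ either lies on two free edges or lies in three triangles. In the second case we call it an \emph{apex}, and call the triangle on its neighbours its \emph{base}. Deleting the three triangles, and adding the base if it is absent, leaves a patchwork with $w$ increased by one.

Suppose that $w=2$, the minimum degree is at least $3$, and there is an apex. Reducing at the apex gives a $2$-tree whose vertices of degree $2$ all lie in the base. A $2$-tree with at least four vertices has two nonadjacent vertices of degree $2$. So the $2$-tree is the base itself, and
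\begin{equation}\label{eq:star}
\text{the graph of $S$ is }K_4.
\end{equation}
We also use the identity $\sum_a(4-\deg a)=2w$.

\paragraph{The case $w=2$, $\sigma\le2$.}
If the minimum degree is at least $3$, at least four vertices have degree $3$. At most one of them lies on two free edges, so there is an apex. By~\eqref{eq:star} and $\sigma\le2$, the patchwork is a tetrahedron. Otherwise, delete a vertex of degree $2$. What remains has $w=2$ and $\sigma\le1$, hence no vertex of degree $2$, so it is a tetrahedron.

\paragraph{The case $w=1$, $\sigma=0$.}
Some vertex has degree $3$, and it is an apex. Reducing at it gives a patchwork $S'$ with $w=2$ whose free edges all lie in the base $\Delta$.

If $S'$ has a vertex of degree $2$, its triangle is $\Delta$. Deleting $\Delta$ leaves $\sigma\le1$, and hence a tetrahedron. Since $S$ has no free edge, $\Delta\in S$, and $S$ consists of two tetrahedra sharing an edge.

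Otherwise $S'$ has at least four vertices of degree $3$. One of them is outside $\Delta$ and is therefore an apex. By~\eqref{eq:star}, the graph of $S$ is $K_5$ minus an edge. Both of its vertices of degree $3$ are apexes, so $S$ contains the bipyramid.

\paragraph{Finiteness.}
A bound on $\ell$ bounds both $g=3-w$ and $\sigma$. Order the vertices by first appearance. From the third on, a vertex $a$ has $2+g_a$ earlier neighbours, where $g_a\ge0$ and $\sum g_a=g$. Counting triangles by their last vertex gives $|S|\le v+\binom{g+2}2$. With $e=2v-w$, inequality~\eqref{eq:incid} now bounds $v$.
\end{proof}

\subsection{Their contributions}

\begin{proposition}[Centred patchworks, asymptotics]\label{prop:F}
We have
\[
\mF(\gamma)=\frac{\gamma d}{2}+\frac{\gamma^2d^2p}{4}+\frac{\gamma^4d^4p^2}{24}\Bigl(1-6p-\frac{12}d\Bigr)+\frac{(\gamma^6+\gamma^7)d^5p^4}{12}+\Ord0,
\]
and $\mF(\gamma)$ has only finitely many monomials of order $0$.
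\end{proposition}

\begin{proof}
We first locate the terms of small level, and then evaluate their cumulants.

\paragraph{Levels.}
The copies of a patchwork $S$ carry a factor $n^{v}p^{e}$, of order $-w(S)$. By~\eqref{eq:moments}, each free edge gives a factor $\xi_e$, which has no constant part in the $\eta_i$. So the terms coming from $S$ have level at least $\ell(S)$.

A cluster of $m\ge2$ patchworks in~\eqref{eq:V} has at most $\sum v(S_i)-2(m-1)$ vertices. Its terms therefore have level at least $\sum\ell(S_i)+2(m-1)\ge2$. The terms of $V_0$ are nonconstant, and they have level at least $1$, since $n^2p^2\xi^2$ has level $1$ and $np\,\xi$ has level $3/2$.

By Lemma~\ref{lem:class}, there are finitely many terms of each level, and every nonconstant term has level at least $1/2$. With Lemma~\ref{lem:cum}, this proves the finiteness claim.

Orders are integers, so a monomial of negative order needs total level at most $1$. Each cumulant in~\eqref{eq:Fdef} involves a term of $V_\gamma$. Thus we need only the means of the terms of $V_\gamma$ of level at most $1$, and half the second cumulant of the sum of the terms of level $1/2$.

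\paragraph{Means.}
Expanding with $\mU(Y_a)=1$ and $\mU(Y_a^2)=1-1/d$ gives, for distinct indices,
\begin{align*}
\mU(\xi_{ab}\xi_{bc})&=-1/d+\Ord2, &
\mU(\xi_{ab}\xi_{bc}\xi_{ca})&=3/d^2+\Ord3,\\
\mU(\xi_{ab}\xi_{bc}\xi_{cc'}\xi_{c'a})&=2/d^2+\Ord3, &
\mU\Bigl(\prod_{e\in K_4}(1+\xi_e)\Bigr)&=1-12/d+\Ord2.
\end{align*}
The last identity uses $\mU(Y_a^3)=(1-1/d)(1-2/d)$. A patchwork has $(n)_v/|\mathrm{Aut}|$ copies. By~\eqref{eq:moments}, the total means are as follows, up to $\Ord0$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c|l}
\text{patchwork}&v&e&\sigma&|\mathrm{Aut}|&\text{mean}\\\hline
\text{triangle}&3&3&3&6&\gamma d/2\\
\text{two triangles}&4&5&4&4&\gamma^2d^2p/2\\
\text{tetrahedron}&4&6&0&24&\gamma^4d^4p^2(1-6p-12/d)/24\\
\text{tetrahedron and triangle}&5&8&2&4&-\gamma^5d^4p^3/4\\
\text{bipyramid}&5&9&0&12&\gamma^6d^5p^4/12\\
\text{bipyramid with equator}&5&9&0&12&\gamma^7d^5p^4/12\\
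\text{two tetrahedra}&6&11&0&16&\gamma^8d^6p^5/16
\end{array}
\]
The $-6p$ for the tetrahedron comes from the factor $q^6$.

\paragraph{Second cumulant.}
Let $\bar\xi_{ab}=\eta_0+\eta_a+\eta_b$ be the linear part of $\xi_{ab}$, and let $\langle\cdot\rangle$ denote the average over distinct indices. Up to terms of higher level, the terms of level $1/2$ add up to
\[
Q=\frac{\gamma d^3}{6}\bigl\langle\bar\xi_{ab}\bar\xi_{bc}\bar\xi_{ca}\bigr\rangle+\frac{\gamma^4d^4p^2}{4}\bigl\langle\bar\xi_{ab}\bigr\rangle.
\]
By Remark~\ref{rem:equality}, the part of order $-1$ of $\cum_2(Q)$ uses blocks of size two and a single link. In the cubic product this leaves only the monomials $\eta_a\eta_b^2$ and $\eta_0\eta_b^2$, with the two factors $\eta_b$ paired together. So we may replace the cubic product by
\[
-\frac1d\,(3\eta_0+2\eta_a+2\eta_b+2\eta_c)=-\frac1d\,(\bar\xi_{ab}+\bar\xi_{bc}+\bar\xi_{ca}).
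\]
Then $Q$ becomes $h\langle\bar\xi_{ab}\rangle$, with $h=-\gamma d^2/2+\gamma^4d^4p^2/4$.

By~\eqref{eq:cuma} and~\eqref{eq:cum0}, the second cumulant of $\langle\bar\xi_{ab}\rangle=\eta_0+\frac2n\sum_a\eta_a$ is $2/N-4/N+O(N^{-2})$. Therefore
\[
\tfrac12\cum_2(Q)=-\frac{h^2}{N}+\Ord0=-\frac{\gamma^2d^2p}{4}+\frac{\gamma^5d^4p^3}{4}-\frac{\gamma^8d^6p^5}{16}+\Ord0.
\]
This cancels the fourth and last rows of the table, and half of the second. The remaining entries give the stated formula.
\end{proof}

\section{Number of triangle-free regular graphs}\label{sec:main}

\begin{theorem}[Triangle-free probability, regular graphs]\label{th:main}
There are a constant $c>0$ and a polynomial $\Psi\in\QQ[x]$ with $\Psi(0)=0$ such that, uniformly for $3\le d\le c\sqrt n$ with $dn$ even, a uniform random $d$-regular graph on $n$ vertices is triangle-free with probability
\[
\exp\left(-\frac{(d-1)^3}{6}-\frac{d^4}{4n}+\frac{d^3}{n}
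+\frac{d^6}{24n^2}-\frac{11d^5}{12n^2}+\frac{d^7}{4n^3}
+\Psi\Bigl(\frac{d^2}{n}\Bigr)+O\Bigl(\frac dn\Bigr)\right).
\]
\end{theorem}

\begin{proof}
We identify the coefficients of $\mL(0)$ and then sum the series.

\paragraph{A formal identity.}
Take expectations and logarithms in Lemma~\ref{lem:centre}. For fixed $d$, compare the asymptotic expansions of the Taylor coefficients in $\gamma$. Proposition~\ref{prop:expansion}~iii) and~\eqref{eq:Fdef} give
\begin{equation}\label{eq:identity}
\mL\bigl(u(\gamma)\bigr)=\mF(\gamma)-t_0\log f_0-t_1\log f_1-t_2\log f_2.
\end{equation}
This holds for every integer $d\ge3$, so it holds for indeterminate $d$.

In $u(\gamma)$, in $\mL(u(\gamma))$ and in each $t_i\log f_i$, the coefficient of any power of $1/n$ is a polynomial in $\gamma$. Hence the same is true of $\mF(\gamma)$. We may therefore substitute $\gamma=-q^{-3}$, for which $f_3=0$ and $u(\gamma)=0$.

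\paragraph{Coefficients.}
For this value, $f_0=1+p^3/q^3$, $f_1=(1-2p)/q^2$ and $f_2=1/q$. Expanding,
\begin{align*}
t_0\log f_0&=\frac{d^3}{6}-\frac{d^2p}{2}+\Ord0,\\
t_1\log f_1&=-\frac{d^3}{2}+\frac{d^3p^2}{4}+\Ord0,\\
t_2\log f_2&=\frac{d^3}{2}+\frac{d^3p}{4}+\frac{d^3p^2}{6}-\frac{d^2}{2}-\frac{d^2p}{4}+\Ord0.
\end{align*}
Also $\gamma=-1+\Ord1$ and $\gamma^4=1+12p+\Ord2$. The two bipyramids in Proposition~\ref{prop:F} cancel, and
\[
\mF(-q^{-3})=-\frac d2+\frac{d^2p}{4}+\frac{d^4p^2}{24}+\frac{d^4p^3}{4}-\frac{d^3p^2}{2}+\Ord0.
\]
Now~\eqref{eq:identity}, together with the exact value of $L_0$, gives
\begin{equation}\label{eq:L0}
\mL(0)=-\frac{(d-1)^3}{6}-\frac{d^3p}{4}+d^2p+\frac{d^4p^2}{24}-\frac{11d^3p^2}{12}+\frac{d^4p^3}{4}+\Psi(\kappa)+\Ord1.
\end{equation}
Here $\Psi(\kappa)=\sum_{j\ge1}\kappa^j[\delta^3]L_j(0,\delta)$ collects the remaining monomials of order $0$. Each of the four series on the right of~\eqref{eq:identity} has finitely many of these, so $\Psi$ is a polynomial.

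\paragraph{Summation.}
Let $L_j^*(\delta)$ be the Taylor polynomial of degree $3$ of $L_j(0,\delta)$. The monomial $d^3\kappa^j\delta^i$ has order $i-3$. So the displayed part of~\eqref{eq:L0} equals $d^3\sum_jL_j^*(\delta)\kappa^j$, which is a finite sum. Note that $L_0^*=L_0(0,\cdot)$. Choose $c\le1/4$ with $Dc^2\le1/e$.

Suppose that $d\ge n^{1/4}$, and take $J=\lceil2\log n\rceil$. The error in Proposition~\ref{prop:expansion}~ii) is $O(d^3n^{-2})=O(d/n)$. For $j<J$, part i) and Cauchy's estimate give
\[
|L_j(0,\delta)-L_j^*(\delta)|\le2D^{j+1}(j+1)^4\delta^4.
\]
Multiplying by $d^3\kappa^j$ and summing over $j\ge1$ gives $O(\kappa\delta)=O(d/n)$.

Suppose that $d<n^{1/4}$, and take a fixed $J>\max(3,\deg\Psi)$. Then $\kappa<n^{-1/2}$, so $d^3\kappa^J=O(d/n)$. Each of the finitely many differences $L_j-L_j^*$ with $1\le j<J$ is $O(\delta^4)$, and we conclude as before.
\end{proof}

\begin{corollary}[Number of triangle-free regular graphs]\label{cor:count}
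If $3\le d=o(\sqrt n)$ and $dn$ is even, the number of triangle-free $d$-regular graphs on $n$ labelled vertices is
\[
\frac{(dn)!}{(dn/2)!\,2^{dn/2}\,(d!)^n}
\exp\left(-\frac{(d-1)^3}{6}-\frac{d^2-1}{4}-\frac{d^4}{4n}+\frac{11d^3}{12n}
+\frac{d^6}{24n^2}-\frac{11d^5}{12n^2}+\frac{d^7}{4n^3}+O\Bigl(\frac{d^2}{n}\Bigr)\right).
\]
\end{corollary}

\begin{proof}
McKay and Wormald~\cite{MW} proved that, for $d=o(\sqrt n)$, the number of all $d$-regular graphs is the same prefactor times $\exp\bigl(-\frac{d^2-1}4-\frac{d^3}{12n}+O(\frac{d^2}n)\bigr)$. Multiply by the probability in Theorem~\ref{th:main}.
\end{proof}

For $d$ of order $\sqrt n$ within the range of Theorem~\ref{th:main}, the count follows in the same way from the formula of Liebenau and Wormald~\cite{LW}.

\begin{rem}\label{rem:sharp}
The range of Theorem~\ref{th:main} has the right order. For even $n$ and $d\sim c'\sqrt n$, bipartite graphs alone give $\log\PP(T=0)\ge-(\log2+o(1))\,dn/2$; see~\cite{DG}. Our exponent is $-(1+o(1))d^3/6$. So the formula fails when $c'>\sqrt{3\log2}$.
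\end{rem}

\section{Perspectives, future works and limitations}

We have determined the probability of avoiding triangles in a random regular graph throughout the sparse regime and at the start of the critical one. Two quantities are left implicit.

The first is the polynomial $\Psi$, which matters only when $d$ has order $\sqrt n$. It is determined by the finitely many terms of level at most $2$, but we have not carried out that computation. The second is the constant $c$, which our proof makes small. By Remark~\ref{rem:sharp} the formula breaks down at some point before $1.45\sqrt n$. Locating that point, and counting the graphs between it and the bipartite range of~\cite{DG}, remain open.

Another direction is to forbid other subgraphs. The recursion of Section~\ref{sec:weights} should adapt. The centring in Lemma~\ref{lem:centre}, however, uses the fact that the degrees fix the number of copies of every proper subgraph of a triangle. This already fails for the $4$-cycle, so further terms are to be expected there.

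\setcounter{section}{0}
\renewcommand{\thesection}{A\arabic{section}}

\section{Appendix: algebraic and analytic tools}

\subsection{Cumulants of products}\label{app:cum}

Let $\mU$ be a linear functional on a commutative algebra, with $\mU(1)=1$. The joint cumulant of $X_1,\dots,X_m$ is the coefficient of $z_1\cdots z_m$ in the formal series $\log\mU(\exp\sum z_iX_i)$. We write $\cum_m(X)$ when all arguments equal $X$. A joint cumulant vanishes if its arguments split into two nonempty independent groups.

We use the formula of Leonov and Shiryaev~\cite{LS}, which is an algebraic identity and needs no positivity. Let $I_1,\dots,I_m$ be disjoint nonempty index sets. The joint cumulant of the products $\prod_{i\in I_j}X_i$, for $1\le j\le m$, equals
\[
\sum_\pi\prod_{P\in\pi}\cum(X_i:i\in P).
\]
The sum is over the partitions $\pi$ of $\bigcup_jI_j$ whose blocks connect the sets $I_1,\dots,I_m$.

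\subsection{The cluster expansion}\label{app:cluster}

Consider a finite set of objects with formal weights $\omega(S)$ and a symmetric, reflexive incompatibility relation. The logarithm of the sum of $\prod\omega(S_i)$ over all pairwise compatible sets is
\[
\sum_{m\ge1}\ \sum_{S_1,\dots,S_m}\varphi(S_1,\dots,S_m)\prod_i\omega(S_i),
\qquad \varphi=\frac1{m!}\sum_\Gamma(-1)^{e(\Gamma)}.
\]
Here $\Gamma$ ranges over the connected graphs on $\{1,\dots,m\}$ whose edges join only incompatible objects; see~\cite[Section~2]{ScS}. In~\eqref{eq:V}, two patchworks are incompatible when they share an edge. We use this only as an identity of formal power series in $\gamma$.

\subsection{Termwise expansion for fixed degree}

\begin{lemma}\label{lem:termwise}
Fix $d$, and let $V$ be $V_0$ or $V_0+V_\gamma$. Each Taylor coefficient in $\gamma$ of $\log\mU(e^V)$ has an asymptotic expansion in $1/n$, given by the corresponding coefficient of $\sum_{m\ge1}\cum_m(V)/m!$.
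\end{lemma}

\begin{proof}
Work modulo a fixed power of $\gamma$, fix $J$, and put $z=1/n$. Constants may depend on these choices and on $d$.

Each summand of $V$ that involves $r$ vertices carries at least $r$ factors $p$. So $V$ differs by an element of norm $O(n^{-J})$ from a fixed finite combination $W$ of normalized sums $n^{-r}\sum M$. Here $M$ is a monomial in the $\Lambda_{ab}$, the sum is over its $r$ distinct indices, and the coefficients are polynomials in $z$ and $\gamma$. In particular $\|W\|=O(1)$, and
\[
\mU(e^V)=\sum_{m\le n^{1/3}}\frac{\mU(W^m)}{m!}+O(n^{-J}).
\]

A product of $m$ normalized sums has $r=O(m)$ indices and degree $k_0=O(m)$ in $Y_0$. Sort its summands according to which indices are equal. A pattern with $r-i$ distinct values contributes
\[
z^i\prod_{l<r-i}(1-lz)\prod_{l=1}^{k_0}\Bigl(1-\frac{(2l-1)z}{d}\Bigr)^{-1}
\]
times a number in $[0,1]$ that does not depend on $n$. There are at most $r^{2i}$ such patterns. Hence, for some constant $C$, the quantity $\mU(W^m)$ is an analytic function of $z$ bounded by $C^m$ on $|z|\le1/(Cm^2)$.

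By Cauchy's estimate, its coefficient of $z^j$ is at most $C^m(Cm^2)^j$. For $m\le n^{1/3}$, its remainder after $J$ terms is $O(C^m(Cm^2/n)^J)$. These bounds are summable after division by $m!$.

It follows that $\sum_m\alpha^m\mU(V^m)/m!$ is a series in $z$ whose coefficients are entire functions of $\alpha$, and that its value at $\alpha=1$ is the asymptotic expansion of $\mU(e^V)$. Its formal logarithm is $\sum_m\alpha^m\cum_m(V)/m!$. By Lemma~\ref{lem:cum}, the coefficient of each power of $z$ in this logarithm is a polynomial in $\alpha$. Exponentiating gives an identity between entire functions of $\alpha$ at each power of $z$, and we may set $\alpha=1$.
\end{proof}

\end{document}
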